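# Sharp asymptotics of minimax levels and the converse problem for strongly competing Gross–Pitaevskii systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noris, Tavares, Terracini and Verzini proved that the genus minimax levels of a two-component Gross–Pitaevskii system converge as the competition parameter $\beta$ tends to infinity. We show that every level converges at the exact rate $\beta^{-1/4}$, and that the coefficient is governed by the integral of $|\nabla w|^{3/2}$ over the nodal sets of limit solutions $w$. We also prove a converse to their convergence theorem. In every dimension, every isolated sign-changing solution of the limit equation with a nontrivial critical group is a limit of exact positive solutions of the system. Nothing is assumed about its nodal set.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain. We write $|\cdot|_p$ for the $L^p$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and $\|w\|=|\nabla w|_2$. Put $\iota w=(w^+,w^-)$, and put $\bar z=(v,u)$ if $z=(u,v)$. We study
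$$
\begin{cases}-\Delta u+\beta uv^2=f(x,u)+\lambda u,\\ -\Delta v+\beta u^2v=-f(x,-v)+\mu v,\end{cases}\qquad u,v\in H^1_0(\Omega),\quad u,v>0,\tag{1}
$$
and the limit equation
$$
-\Delta w=f(x,w)+\lambda w^+-\mu w^-,\qquad w\in H_0^1(\Omega).\tag{2}
$$
Here $f$ is continuous on $\overline\Omega\times\mathbb R$, $f(x,0)=0$, and
$$|f(x,s)-f(x,t)|\le C(1+|s|+|t|)^{r-2}|s-t|$$
for some $2<r<2N/(N-2)^+$. With $F(x,s)=\int_0^sf(x,t)\,dt$, the energies are
$$
J_\beta(z)=\int_\Omega \tfrac12|\nabla z|^2-F(x,u)-F(x,-v)+\tfrac\beta2u^2v^2,\qquad I(w)=\int_\Omega\tfrac12|\nabla w|^2-F(x,w).
$$
We treat two problems.

- In the *free* problem, $\lambda=\mu=0$ and $\Sigma=H_0^1$.
- In the *normalized* problem, $|u|_2=|v|_2=1$, the numbers $\lambda,\mu$ are Lagrange multipliers, and $\Sigma=\{w\in H_0^1:|w^+|_2=|w^-|_2=1\}$.

In both, solutions of (2) are the critical points of $I|_\Sigma$.

The problem of [13] is the normalized one with $f=-s^3$ and $N=2,3$. Call $z\in H^1_0\times H^1_0$ *admissible* if $u,v\ge0$ and $|u|_2=|v|_2=1$. Let $\mathcal F_k$ be the family of $L^2$-closed sets of admissible pairs that are invariant under $z\mapsto\bar z$ and have Krasnoselskii genus at least $k$ in the $L^2$ topology. With $J_\infty=\sup_\beta J_\beta$, set
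$$c^k_\beta=\inf_{A\in\mathcal F_k}\sup_AJ_\beta\qquad(0<\beta\le\infty).$$
A set attaining the infimum is *optimal*. Let $K^k$ be the set of critical points of $I|_\Sigma$ at level $c_\infty^k$.

### 1.2 Previous results

**Convergence.** The main results of [13] are that $c_\beta^k\to c_\infty^k$, with no rate, and that *some* element of $\iota K^k$ is a limit of *approximate* solutions of (1). Their conjecture that limits of bounded solutions solve (2) was proved by Dancer, Wang and Zhang [7]; see also [14, 18].

**Rates.** The scale $\beta^{-1/4}$ is known from pointwise estimates at the interface [2, 16]. It also appears in the energy expansion of a one-dimensional domain wall [1], and in one-sided bounds for minimization problems on the circle and the sphere [3, 19]. I know of no rate for the higher minimax levels, and of no first-order expansion in a general domain even for $k=1$.

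**The converse problem.** This asks which solutions of (2) are limits of solutions of (1).

- Dancer [6] treated least-energy profiles.
- Casteras and Sourdis [4] treated nondegenerate radial profiles.
- Kowalczyk, Pistoia and Vaira [10] treated planar domains, when the nodal set is a regular closed curve disjoint from $\partial\Omega$. They conjectured the analogue in higher dimensions, and Sourdis [17] proved linear estimates in that direction.

Both [4] and [10] require nondegeneracy in $\Omega$ and in the nodal domains. See [11] for a recent account. Gamma-convergence alone cannot settle the question, because it does not force saddle points to be approximated by critical points [9].

### 1.3 New results

Let $d$ be the distance on the quadrant $[0,\infty)^2$ with length element $\sqrt{1+\zeta_1^2\zeta_2^2}\,|d\zeta|$. Define
$$
\kappa=\sup_{a,b\ge0}\big\{a+b-d((a,0),(0,b))\big\},\qquad \mathcal P(w)=\int_{\Omega\cap\{w=0\}}|\nabla w|^{3/2}\,d\mathcal H^{N-1},
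$$
$$
d_k=\sup_{A\text{ optimal for }c^k_\infty}\ \min\{\mathcal P(w):w\in K^k,\ \iota w\in A\}.
$$

**Theorem A.** *In the problem of [13], for every $k\ge1$,*
$$
0<\kappa d_k\le\liminf_{\beta\to\infty}\beta^{1/4}(c^k_\infty-c^k_\beta)\le\limsup_{\beta\to\infty}\beta^{1/4}(c^k_\infty-c^k_\beta)\le\kappa\max_{K^k}\mathcal P<\infty .
$$
*Moreover,*
$$c_\beta^k=c_\infty^k-\kappa d_k\,\beta^{-1/4}+o(\beta^{-1/4})$$
*in each of the following cases:*

- *(a) $k=1$;*
- *(b) $\mathcal P$ is constant on $K^k$;*
- *(c) the elements of $K^k$ are isolated critical points of $I|_\Sigma$.*

*Finally, $d_1=\max_{K^1}\mathcal P$, and if $\iota w$ is a limit of ground states, then $w$ maximizes $\mathcal P$ on $K^1$.*

Now let $K$ be a compact set of critical points of $I|_\Sigma$ at a level $c$. Call $K$ *essential* if it has an $H^1_0$-neighbourhood $U$ in $\Sigma$ with two properties. First, $U$ contains no other critical point at level $c$. Second, for every neighbourhood $U'\subset U$ of $K$, inclusion induces a nonzero map in singular homology (with any fixed coefficients)
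$$
H_*\big(U'\cap\{I\le c\},\,U'\cap\{I<c\}\big)\to H_*\big(U,\,U\cap\{I<c\}\big).
$$
By Lemma 7, every isolated critical point with a nontrivial critical group is essential. So is every nondegenerate critical point, whatever its Morse index.

**Theorem B.** *Let $N\ge1$, and consider the free or the normalized problem. Let $K$ be an essential set of sign-changing solutions of (2) at level $c$. Then for every sufficiently large $\beta$, system (1) has a solution $z_\beta$ such that, as $\beta\to\infty$, $J_\beta(z_\beta)\to c$ and*
$$\operatorname{dist}(z_\beta,\iota K)\to0\quad\text{in }H^1_0\cap C^{0,\alpha}(\overline\Omega),\text{ for every }\alpha<1.$$

In particular, if the elements of $K^k$ are nondegenerate, *every* element of $\iota K^k$ is a limit of *exact* solutions.

**Corollary C.** *Let $N\geq1$ and $f\in C^1(\overline\Omega\times\mathbb R)$ with $f(x,0)=0$, with no growth condition. Let $w\in H^1_0\cap L^\infty$ be a sign-changing solution of $-\Delta w=f(x,w)$ such that $-\Delta-\partial_sf(x,w)$ has trivial kernel in $H_0^1$. Then for all large $\beta$ the free system (1) has solutions converging to $(w^+,w^-)$ in $H^1_0\cap C^{0,\alpha}(\overline\Omega)$.*

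This proves the existence and convergence conjectured in [10]. The nodal set may be singular and may meet $\partial\Omega$, and no condition is imposed on the nodal domains. We do not recover the rates for $z_\beta-\iota w$ that [4, 10] obtain under their stronger hypotheses.

### 1.4 Quoted results

Besides standard elliptic theory, we use the following.

**(Q1)** [13] In the problem of [13], $c^k_\beta\uparrow c^k_\infty<\infty$, and optimal sets exist for all $0<\beta\le\infty$.

**(Q2)** [15, Theorems 1.2–1.3], extending [14]. Let $u_n,v_n\in H_0^1$ and $\beta_n>0$. Suppose that $u_n$, $v_n$, $-\Delta u_n+\beta_nu_nv_n^2$ and $-\Delta v_n+\beta_nu_n^2v_n$ are bounded in $L^\infty$. Then $u_n,v_n$ are bounded in $C^{0,\alpha}(\overline\Omega)$ for every $\alpha<1$.

**(Q3)** [2] The system $X''=XY^2$, $Y''=X^2Y$ has a positive solution on $\mathbb R$ with $Y(s)=X(-s)$, $X'>0$, $X(-\infty)=0$ and $X'(+\infty)=1$.

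**(Q4)** The local second deformation lemma [5, Ch. I], [12, Ch. 8]. An isolated critical point of $I|_\Sigma$ at level $c$ has a neighbourhood $U$ with a continuous map $\pi:U\to\Sigma\cap\{I\le c\}$ that is the identity on $U\cap\{I\le c\}$. The lemma applies because $\Sigma$ is a $C^{1,1}$ Hilbert manifold, $I'$ is locally Lipschitz, and bounded Palais–Smale sequences are precompact.

## 2. The interface energy

In Sections 2 and 3 we work in the problem of [13]. Put $\varepsilon=\beta^{-1/4}$ and $\mathcal W=W^{2,4}\cap H^1_0$, which embeds in $C^1(\overline\Omega)$.

We first note that $0<\kappa\le2$. For $0<a<1$, the segment from $(a,0)$ to $(0,a)$ has length less than $2a$, so $\kappa>0$. The function $(\zeta_1-1)^+-(\zeta_2-1)^+$ is $1$-Lipschitz for $d$, so $\kappa\le2$.

Let $w\in\mathcal W$ and $\chi\in C^1(\overline\Omega)$. Integrating $\operatorname{div}(\chi\nabla w)$ against $\min(w^\pm/t,1)$ gives
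$$
\mp\int_{\{\pm w>0\}}\operatorname{div}(\chi\nabla w)=\lim_{t\downarrow0}\frac1t\int_{\{0<\pm w<t\}}\chi|\nabla w|^2=:\int\chi\,d\nu^\pm.\tag{3}
$$
Thus $\nu^\pm$ is a nonnegative measure, supported in $\overline{\{\pm w>0\}}$, of mass at most $|\Delta w|_1$. By the coarea formula, on $\Omega\cap\{\nabla w\neq0\}$ it equals $|\nabla w|\mathcal H^{N-1}$ restricted to $\{w=0\}$.

Let $\Gamma=\overline{\{w>0\}}\cap\overline{\{w<0\}}$. Since $w=0$ on $\partial\Omega$, we have $\nabla w=0$ on $\Gamma\cap\partial\Omega$. Hence
$$
\int_{\Omega\cap\{w=0\}}|\nabla w|\,d\mathcal H^{N-1}\le|\Delta w|_1,\qquad \mathcal P(w)=\int_\Gamma|\nabla w|^{1/2}d\nu^-.\tag{4}
$$

**Lemma 1.** *$\mathcal P$ is finite and continuous on $\mathcal W$, and $\min_{K^k}\mathcal P>0$.*

*Proof.* Let $B\subset\mathcal W$ be compact and let $\delta>0$. The nodal points in $\Omega$ of functions $w\in B$ at which $|\nabla w|\ge\delta^2$ lie in a fixed compact subset of $\Omega$. This follows from Rolle's theorem along normals to $\partial\Omega$ and the equicontinuity of $\nabla w$. Near these points the nodal sets vary continuously in $C^1$, by the implicit function theorem. By (4), the other nodal points contribute at most $\delta|\Delta w|_1$ to $\mathcal P$. This proves finiteness and continuity.

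By elliptic regularity, $K^k$ is compact in $\mathcal W$. Each $w\in K^k$ changes sign, so some ball in $\{w>0\}$ touches $\{w=0\}$ at a point of $\Omega$. Hopf's lemma gives $\nabla w\ne0$ there, so $\mathcal P(w)>0$. ∎

For $z=(u,v)$ and $y=u-v$, define the relative energy
$$
E_\beta(z;w)=\int_\Omega e,\qquad e=\tfrac12|\nabla z|^2+\tfrac\beta2u^2v^2+\tfrac12|\nabla w|^2-\nabla w\cdot\nabla y .
$$
Then
$$
J_\beta(z)-I(w)=E_\beta(z;w)+\int\nabla w\cdot\nabla(y-w)+\tfrac14\int(u^4+v^4-w^4).\tag{5}
$$
We bound $E_\beta$ from below by a calibration, in the spirit of the geodesic-distance form of the Modica–Mortola argument.

**Lemma 2.** *Let $\beta_n\to\infty$ and $w_n\to w$ in $\mathcal W$. Let $z_n$ be admissible, with $z_n\to\iota w$ in $L^2$ and $\beta_n\int u_n^2v_n^2\le C$. Then*
$$\liminf\varepsilon_n^{-1}E_{\beta_n}(z_n;w_n)\ge-\kappa\mathcal P(w).$$

*Proof.* On the quadrant, put
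$$\Phi(\zeta)=\sup_{a\ge0}\{a-d(\zeta,(a,0))\},\qquad\Psi(\zeta)=\Phi(\zeta)-\zeta_1+\zeta_2 .$$
Then $\Phi\le\zeta_1$, and $\Phi$ is $1$-Lipschitz for $d$. Along the axes the length element is Euclidean. So $\Psi(a,0)=0$, and $\Psi(0,b)$ increases from $0$ to $\kappa$ as $b\to\infty$.

Let $q=\zeta_1\zeta_2$, and let $\hat\zeta$ be obtained from $\zeta$ by replacing its smaller coordinate by $0$. The segment from $\zeta$ to $\hat\zeta$ gives
$$
|\Psi(\zeta)-\Psi(\hat\zeta)|\le(2+q)\min(\zeta_1,\zeta_2)\le(2+q)q^{1/2}.\tag{6}
$$

Fix a smooth $\chi\ge0$ on $\overline\Omega$, and $\theta>0$ with $|\nabla w|<\theta^2$ on $\operatorname{supp}\chi$. Put $\zeta^n=z_n/(\theta\varepsilon_n)$ and $q_n=\zeta_1^n\zeta_2^n$. Then $\beta_nu_n^2v_n^2=\theta^4q_n^2$, so $q_n$ is bounded in $L^2$. By (6), $\Psi(\zeta^n)$ is bounded in $L^{4/3}$.

We have $\zeta^n_1\to\infty$ in measure on $\{w>0\}$, and $\zeta^n_2\to\infty$ in measure on $\{w<0\}$. In each case the other coordinate tends to $0$ in measure. Hence (6) gives
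$$
\Psi(\zeta^n)\rightharpoonup\kappa\mathbf 1_{\{w<0\}}\quad\text{in }L^{4/3}(\{w\ne0\}).\tag{7}
$$
For large $n$, on $\operatorname{supp}\chi$,
$$
\tfrac12|\nabla z_n|^2+\tfrac12\big(|\nabla w_n|^2+\theta^4q_n^2\big)\ge|\nabla z_n||\nabla w_n|\sqrt{1+q_n^2}\ge\theta\varepsilon_n\nabla w_n\cdot\nabla[\Phi(\zeta^n)].
$$
That is, $e_n\ge\theta\varepsilon_n\nabla w_n\cdot\nabla[\Psi(\zeta^n)]$. Since $\Psi(0)=0$, integration by parts gives
$$
\varepsilon_n^{-1}\int\chi e_n\ge-\theta\int\Psi(\zeta^n)\operatorname{div}(\chi\nabla w_n).
$$
To justify this step, truncate the coordinates of $\zeta^n$ and use dominated convergence, with (6) and $(1+q_n)|\nabla\zeta^n|\in L^1$.

Now $\operatorname{div}(\chi\nabla w_n)\to\operatorname{div}(\chi\nabla w)$ in $L^4$, and the limit vanishes a.e. on $\{w=0\}$. By (7) and (3),
$$
\liminf\varepsilon_n^{-1}\int\chi e_n\ge-\kappa\theta\int\chi\,d\nu^-.\tag{8}
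$$
The density $e$ is unchanged under $(z,w)\mapsto(\bar z,-w)$. So (8) also holds with $\nu^+$ in place of $\nu^-$.

Given $\delta>0$, use (4) to choose an open $O\supset\Gamma$ with $\int_O|\nabla w|^{1/2}d\nu^-\le\mathcal P(w)+\delta$. Choose a finite smooth partition of unity $(\chi_j)$ on $\overline\Omega$ such that:

- $|\nabla w|^{1/2}$ oscillates by at most $\delta$ on each support;
- each support lies in $O$ or is null for one of $\nu^\pm$.

Apply the appropriate version of (8) with $\theta_j=\delta+\max_{\operatorname{supp}\chi_j}|\nabla w|^{1/2}$, and sum. The resulting lower bound is $-\kappa(\mathcal P(w)+\delta+2\delta|\Delta w|_1)$. Let $\delta\to0$. ∎

For minimax levels, the matching construction must be continuous and equivariant.

**Lemma 3.** *Let $B=-B$ be a compact subset of $\mathcal W\cap\Sigma$, and let $0<\delta<\kappa$. For large $\beta$ there is an $L^2$-continuous map $\hat Z_\beta$ from $B$ to the admissible pairs, with $\hat Z_\beta(-w)=\overline{\hat Z_\beta(w)}$, such that the following holds. If $\beta_n\to\infty$ and $w_n\to w$ in $B$, then $J_{\beta_n}(\hat Z_{\beta_n}(w_n))\to I(w)$. If in addition $w$ is critical for $I|_\Sigma$, then*
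$$
\limsup\varepsilon_n^{-1}\big[J_{\beta_n}(\hat Z_{\beta_n}(w_n))-I(w_n)\big]\le-\kappa\mathcal P(w)+C_B\delta ,
$$
*where $C_B$ depends only on $B$.*

*Proof. The profile.* Choose a path from some $(0,b)$ to some $(a,0)$ of length less than $a+b-\kappa+\delta$. Cut it at the diagonal, keep the better half, and reflect that half. This gives a symmetric path from some $(0,a_0)$ to $(a_0,0)$ of length less than $2a_0-\kappa+\delta$.

Parametrize it by $|\gamma'|^2=1+\gamma_1^2\gamma_2^2$, and extend it along the axes with unit speed. Then
$$h=\tfrac12\big(|\gamma'|^2+1+\gamma_1^2\gamma_2^2\big)-(\gamma_1'-\gamma_2')$$
has compact support, and $\int_{\mathbb R}h<-\kappa+\delta$. After mollifying, we may assume that $\gamma$ is smooth, that $\gamma(-s)=\overline{\gamma(s)}$, and that $\gamma(s)=(s+s_0,0)$ for $s\ge T$.

*The width.* By the proof of Lemma 1, there is $\xi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ at all nodal points of all $w\in B$ where $|\nabla w|\ge\delta^2$. Put
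$$a_w=\xi\cdot\big(\varrho*(|\nabla w|^{1/2}-2\delta)^+\big),$$
where $\varrho$ is a mollifier. The map $w\mapsto a_w\in C^1$ is continuous and even. If the support of $\varrho$ is small enough, then for all $w\in B$,
$$
0\le a_w\le(|\nabla w|^{1/2}-\delta)^+,\qquad a_w\ge|\nabla w|^{1/2}-3\delta\ \text{ on }\Omega\cap\{w=0\}.\tag{9}
$$
Define $Z_\beta(w)=\varepsilon a_w\gamma\big(w/(\varepsilon a_w)\big)$ where $a_w>0$, and $Z_\beta(w)=\iota w$ elsewhere. This is a Lipschitz pair $(u,v)$ that vanishes on $\partial\Omega$ and satisfies $|Z_\beta(w)-\iota w|\le C\varepsilon$ and $uv\le C\varepsilon^2$. Let $\hat Z_\beta(w)=(u/|u|_2,\,v/|v|_2)$. Continuity and equivariance are clear.

*The relative energy.* On $\{a_w=0\}$ we have $e=0$ a.e. Elsewhere, with $s=w/(\varepsilon a_w)$,
$$\nabla Z_\beta=\gamma'(s)\otimes\nabla w+\varepsilon(\gamma-s\gamma')\otimes\nabla a_w .$$
Since $a_w^4\le|\nabla w|^2$, it follows that
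$$
e\le|\nabla w|^2h(s)+\varepsilon\big[(\gamma'-(1,-1))\cdot(\gamma-s\gamma')\big]\nabla w\cdot\nabla a_w+C\varepsilon^2 .
$$
The bracket vanishes for $|s|\ge T$. The layer $\{a_w>0,\ |s|\le T\}$ lies in $\{|w|\le C\varepsilon,\ |\nabla w|\ge\delta^2\}$, so it has measure $O(\varepsilon)$. Hence the last two terms integrate to $O(\varepsilon^2)$.

The same facts show that $\|Z_\beta(w)-\iota w\|\to0$ and $\beta\int u^2v^2\to0$, uniformly on $B$. This proves the first assertion.

The coarea formula gives
$$
\varepsilon^{-1}\int_{\{a_w>0\}}|\nabla w|^2h(s)=\int_{\mathbb R}\int_{\{w=\varepsilon t,\ a_w>0\}}|\nabla w|\,h(t/a_w)\,d\mathcal H^{N-1}dt .
$$
Only bounded $t$ contribute, and $|\nabla w|\geq\delta^2$ on the support of $a_w$. Along $(\beta_n,w_n)$, the implicit function theorem and dominated convergence therefore give the limit $\left(\int h\right)\int_{\{w=0\}}a_w|\nabla w|\,d\mathcal H^{N-1}$. Write $E_n=E_{\beta_n}(Z_{\beta_n}(w_n);w_n)$. By (9) and (4),
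$$
\limsup\varepsilon_n^{-1}E_n\le-(\kappa-\delta)\big(\mathcal P(w)-3\delta|\Delta w|_1\big).\tag{10}
$$

*Normalization.* Let $w$ be critical, with multipliers $\lambda,\mu$. Write $Z_{\beta_n}(w_n)=(u,v)$ and $y=u-v$. The numbers $\alpha_1=\frac12(|u|_2^2-1)$ and $\alpha_2=\frac12(|v|_2^2-1)$ are $O(\varepsilon_n)$, and
$$\alpha_1=\langle w_n^+,y-w_n\rangle+O(\varepsilon_n^2),\qquad\alpha_2=-\langle w_n^-,y-w_n\rangle+O(\varepsilon_n^2).$$
Also $-\Delta w_n+w_n^3=\lambda w_n^+-\mu w_n^-+o(1)$ in $L^2$. So (5) gives
$$J_{\beta_n}(u,v)=I(w_n)+E_n+\lambda\alpha_1+\mu\alpha_2+o(\varepsilon_n).$$
The polynomial $(t_1,t_2)\mapsto J_{\beta_n}(t_1u,t_2v)$ has bounded coefficients. Its gradient at $(1,1)$ tends to
$$\big(\|w^+\|^2+|w^+|_4^4,\ \|w^-\|^2+|w^-|_4^4\big)=(\lambda,\mu).$$
Normalizing means taking $t_i=1-\alpha_i+O(\varepsilon_n^2)$. Hence $J_{\beta_n}(\hat Z_{\beta_n}(w_n))=I(w_n)+E_n+o(\varepsilon_n)$, and (10) completes the proof. ∎

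## 3. Proof of Theorem A

Write $c=c^k_\infty$, $c_\beta=c^k_\beta$ and $K=K^k$. We use a Moreau–Yosida regularization to map sublevel sets of $J_\beta$ into $\mathcal W\cap\Sigma$. For $L\ge2$, let
$$\mathcal Y=\big\{y\in H_0^1:\ \|y\|^2\le4c,\ \ \big||y^\pm|_2-1\big|\le1/L\big\}.$$
If $z$ is admissible and $J_\beta(z)\le c$, then $y=u-v$ satisfies
$$0\le1-|y^\pm|_2^2\le2\int uv\le C\varepsilon^2.\tag{11}$$
So $y\in\mathcal Y$ for large $\beta$.

**Lemma 4.** *Fix $L$ large enough. For each $y\in\mathcal Y$, the functional $I+\frac L2|\cdot-y|_2^2$ has a unique minimizer $Ry$ on $\Sigma$. The map $R$ is odd and continuous from $(\mathcal Y,L^2)$ to $\mathcal W$. Moreover:*

1. *If $y\in\mathcal Y\cap\Sigma$, then $I(Ry)\le I(y)$. Equality implies that $Ry=y$ and that $y$ is critical.*
2. *If $\beta$ is large, $z$ is admissible, $J_\beta(z)\le c$ and $w=R(u-v)$, then*
$$J_\beta(z)\ge I(w)+E_\beta(z;w)-C\varepsilon^2 .$$

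*Proof.* A minimizer $w$ exists by the direct method, and it solves
$$-\Delta w+w^3=\lambda w^+-\mu w^-+L(y-w).\tag{12}$$
Comparison with $y^+/|y^+|_2-y^-/|y^-|_2$ bounds $I(w)+\frac L2|w-y|_2^2$ independently of $L$. Testing (12) with $w^\pm$ then gives $|\lambda|,|\mu|\le C(1+\sqrt L)\le L/2$ for large $L$.

For $\phi\in H_0^1$, convexity of $s\mapsto(s^\pm)^2$ gives
$$\pm2\langle w^\pm,\phi-w\rangle=|\phi^\pm|_2^2-1-r_\pm,\qquad r_\pm\ge0,\quad r_++r_-=|\phi-w|_2^2 .$$
Therefore
$$
I'(w)(\phi-w)\ge L\langle y-w,\phi-w\rangle-\tfrac L4|\phi-w|_2^2-\tfrac L4\sum_\pm\big||\phi^\pm|_2^2-1\big|.\tag{13}
$$
Since $I$ is convex on $H_0^1$, we obtain for $\phi\in\Sigma$
$$I(\phi)+\tfrac L2|\phi-y|_2^2\ge I(w)+\tfrac L2|w-y|_2^2+\tfrac L4|\phi-w|_2^2 .$$
This proves uniqueness, and hence oddness.

If $y_n\to y$ in $(\mathcal Y,L^2)$, then $y_n\to y$ in $L^4$. By (12), $Ry_n$ is bounded in $H^2$. Every limit point is a minimizer for $y$, so it equals $Ry$. The multipliers converge as well, and (12) gives convergence in $W^{2,4}$.

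Assertion 1 follows from minimality and (12). For assertion 2, use $u^4+v^4\ge y^4\ge w^4+4w^3(y-w)$ in (5) to get
$$J_\beta(z)-I(w)\ge E_\beta(z;w)+I'(w)(y-w).$$
Then apply (13) with $\phi=y$, together with (11). ∎

Below we identify subsets of $\Sigma$ with their images under $\iota$. Optimal sets are $L^2$-compact, and continuous equivariant maps do not decrease the genus.

**Upper bound for $c_\beta$.** Let $A$ be optimal for $c$, and put $B=R(A)$. Then $B\in\mathcal F_k$ is compact in $\mathcal W$. By Lemma 4(1), $\max_BI=c$ and $B\cap\{I=c\}\subset A\cap K$. In particular $A\cap K\neq\emptyset$, so $d_k\ge\min_K\mathcal P>0$.

Let $\beta_n\to\infty$. Since $\hat Z_{\beta_n}(B)\in\mathcal F_k$, there are $w_n\in B$ with
$$J_{\beta_n}(\hat Z_{\beta_n}(w_n))\ge c_{\beta_n}-\varepsilon_n^2 .$$
Along a subsequence, $w_n\to w$. Lemma 3 and (Q1) give $I(w)=c$, so $w\in A\cap K$. As $I(w_n)\le c$, Lemma 3 gives
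$$\liminf\varepsilon_n^{-1}(c-c_{\beta_n})\ge\kappa\min_{A\cap K}\mathcal P-C_B\delta .$$
The sequence $\beta_n$, the number $\delta$ and the set $A$ are arbitrary. Hence $\liminf\varepsilon^{-1}(c-c_\beta)\ge\kappa d_k$.

**Lower bound for $c_\beta$.** We prove the following claim.

$(*)$ *Let $\beta_n\to\infty$, and let $z_n$ be admissible with $J_{\beta_n}(z_n)\le c_{\beta_n}$. Suppose that $w_n=R(u_n-v_n)$ satisfies $I(w_n)\ge c$. Then along a subsequence, $w_n\to w\in K$ in $\mathcal W$, $z_n\to\iota w$ in $L^2$, and*
$$\limsup\varepsilon_n^{-1}(c-c_{\beta_n})\le\kappa\mathcal P(w).$$

Indeed, along a subsequence $z_n\rightharpoonup\iota w$ in $H^1_0$, with $w\in\Sigma$ and $I(w)\le c$. Then $w_n\to Rw$ and $I(Rw)\ge c$. By Lemma 4(1), $Rw=w\in K$. Lemma 4(2) gives
$$c_{\beta_n}\ge c+E_{\beta_n}(z_n;w_n)-C\varepsilon_n^2,$$
and Lemma 2 proves $(*)$.

Now let $A_n$ be optimal for $c_{\beta_n}$, and put $B_n=\{R(u-v):(u,v)\in A_n\}$. Since $B_n\in\mathcal F_k$, it meets $\{I\ge c\}$. So $(*)$ gives $\limsup\varepsilon^{-1}(c-c_\beta)\le\kappa\max_K\mathcal P$. This proves the two-sided estimate and case (b).

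**Case (a).** Here $c=\min_\Sigma I$, and $\{w,-w\}$ is optimal for each $w\in K$. Hence $d_1=\max_K\mathcal P$, which gives the expansion. Claim $(*)$ applies to every sequence of ground states, so each limit satisfies $\mathcal P(w)\ge d_1$.

**Case (c).** Here $K$ is finite. Suppose that $\varepsilon_n^{-1}(c-c_{\beta_n})\to\kappa\ell$, and let $K'=\{w\in K:\mathcal P(w)\ge\ell\}$.

Apply (Q4) at one point of each pair $\pm w\in K'$, and extend oddly. This gives an odd map $\pi$ on a symmetric neighbourhood $V$ of $K'$. After shrinking $V$, we have $\pi(V)\cap K=K'$.

By $(*)$, $B_n\cap\{I\ge c\}\subset V$ for large $n$. On the compact set $B_n$, consider the map equal to $\pi$ on $\{I\ge c\}$ and to the identity on $\{I\le c\}$. It is continuous and odd. Its image is an optimal set for $c$ that meets $K$ only in $K'$. Thus $d_k\ge\ell$, which gives the expansion. ∎

## 4. The limit equation with bounded potentials

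For Theorem B we need the limit theorem of [7] for systems perturbed by arbitrary bounded potentials, in any dimension. We prove this version directly, by sliding barriers built from the profile (Q3).

**Proposition 5.** *Let $\beta_n\to\infty$. Let $u_n,v_n\in H_0^1$ be nonnegative and uniformly bounded, with*
$$-\Delta u_n+\beta_nu_nv_n^2=h_n,\quad-\Delta v_n+\beta_nu_n^2v_n=k_n,\qquad|h_n|\le\Lambda u_n,\quad|k_n|\le\Lambda v_n .$$
*Then along a subsequence, $(u_n,v_n)\to\iota w$ uniformly and in $H_0^1$, and $\beta_n\int u_n^2v_n^2\to0$. Moreover $-\Delta w=g$, where $g$ is the weak-star limit of $h_n-k_n$.*

*Proof.* Testing the equations bounds $\|u_n\|$, $\|v_n\|$ and $\beta_n\int u_n^2v_n^2$. By (Q2), a subsequence converges uniformly to some $\iota w$. Clearly $|g|\le\Lambda|w|$.

Locally in $\{w>0\}$ we have $\Delta v_n\ge c\beta_nv_n$ for some $c>0$. By comparison, $v_n\le Ce^{-c'\sqrt{\beta_n}}$ on compact subsets of $\{w>0\}$. The same holds for $u_n$ in $\{w<0\}$. Thus $-\Delta w=g$ in $\{w\ne0\}$.

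Letting $m\uparrow1$ in Lemma 6 below gives $\Delta w\le|g|_\infty$ in $\Omega$. Exchanging the components gives $\Delta w\ge-|g|_\infty$. So $w\in W^{2,2}_{\rm loc}$, and $\Delta w=0=g$ a.e. on $\{w=0\}$. This proves the equation. Finally,
$$\|u_n\|^2+\beta_n\int u_n^2v_n^2=\int h_nu_n\to\int gw^+=\|w^+\|^2,$$
and likewise for $v_n$. This gives the remaining assertions. ∎

**Lemma 6.** *In this situation, for $0<m<1$ the function $W=w^+-w^-/m$ satisfies $\Delta W\le|g|_\infty/m$ in $\Omega$.*

*Proof.* It suffices to prove the inequality in the viscosity sense. Suppose that a quadratic polynomial $\psi$ with $\Delta\psi>|g|_\infty/m$ touches $W$ strictly from below at $x_0$.

*Reduction to $\nabla\psi(x_0)\ne0$.* This is a familiar device; compare [8]. If $\nabla\psi(x_0)=0$, take a small eigenvector $p$ of $D^2\psi$ with positive eigenvalue. On a small closed ball about $x_0$, the function $W-\psi-p\cdot x$ attains its minimum at an interior point $x_1$, and $p\cdot(x_1-x_0)\ge0$. Hence $p\cdot(\nabla\psi(x_1)+p)>0$. Replace $x_0$ by $x_1$, and $\psi$ by $\psi+p\cdot x-\eta|x-x_1|^2+\text{const}$ with $\eta>0$ small.

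Since the equation holds in $\{w\ne0\}$, we must have $W(x_0)=\psi(x_0)=0$. Choose $\theta>0$, a small closed ball $B$ about $x_0$, and $\tau>0$ such that
$$
m\theta^2\le|\nabla\psi|\le\theta^2\ \text{ and }\ 2(\Lambda+1)(|\psi|+\tau)<\Delta\psi\ \text{ on }B,\qquad W-\psi\ge2\tau\ \text{ on }\partial B .
$$

*Barriers.* Put $\beta=\beta_n$, $\ell=\theta\beta^{-1/4}$ and $\sigma=\beta^{-2}$. For $|t|\le\tau$, put $s=(\psi+t)/\ell$ and
$$U_t=\ell X(s)-\sigma,\qquad V_t=m\ell Y(s)+\sigma .$$
These converge to $(\psi+t)^+$ and $m(\psi+t)^-$, uniformly in $x\in B$ and $t$.

On $(-\infty,0]$ we have $X''\ge Y(0)^2X$. Multiplying by $X'$ and integrating gives $X'\ge Y(0)X$ there. So $X$ decays exponentially at $-\infty$, and by convexity $X\le(C+|s|)X'$ on $\mathbb R$. Thus, for large $n$,
$$
(\Lambda+1)\ell X\le\tfrac12X'\Delta\psi,\qquad(\Lambda+1)\ell Y\le\tfrac12|Y'|\Delta\psi .\tag{14}
$$

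We claim that for large $n$, the inequalities $U_t<u_n$ and $V_t>v_n$ hold wherever $\psi+t\le W-\tau$.

- If $\psi+t\ge-\tau/2$, the first follows from uniform convergence. Otherwise $U_t<0$, by the exponential decay of $X$.
- If $W\le\tau/2$, the second follows from uniform convergence. Otherwise $v_n<\sigma$, by the exponential decay of $v_n$.

So both inequalities hold on $\partial B$ for all $|t|\le\tau$, and on all of $B$ for $t=-\tau$. The first fails at $x_0$ for $t=\tau$. Hence for some $t$ we have $U_t\le u_n$ and $V_t\ge v_n$ on $B$, with equality in one of them at an interior point. There we may compare Laplacians, because distributional inequalities with continuous right-hand sides hold in the viscosity sense.

*Case 1: $U_t=u_n$ at that point.* For large $n$,
$$
\frac{|\nabla\psi|^2}{\ell}XY^2+X'\Delta\psi=\Delta U_t\le\beta U_tV_t^2+\Lambda U_t\le\frac{m^2\theta^4}{\ell}XY^2+(\Lambda+1)\ell X .
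$$
This contradicts (14), since $|\nabla\psi|\ge m\theta^2$.

*Case 2: $V_t=v_n$ at that point.* For large $n$ we have $\beta u_n^2\ge\beta(U_t^+)^2\ge\beta\ell^2X^2-1$. Therefore
$$
\frac{m|\nabla\psi|^2}{\ell}X^2Y-m|Y'|\Delta\psi=\Delta V_t\ge(\beta\ell^2X^2-\Lambda-1)(m\ell Y+\sigma).
$$
Using $|\nabla\psi|\le\theta^2$ and (14), we get
$$\tfrac m2|Y'|\Delta\psi+\sigma\beta\ell^2X^2\le(\Lambda+1)\sigma .$$
If $s\le0$, then $|Y'|\ge|Y'(0)|>0$. If $s\ge0$, then $X\ge X(0)>0$. Since $\sigma\to0$ and $\beta\ell^2\to\infty$, either alternative is a contradiction for large $n$. ∎

## 5. Proof of Theorem B

The main danger is that a deformation lowering $J_\beta$ drifts away from $K$ at no cost in energy. We exclude this by applying Proposition 5 to perturbations $J_\beta+tG$, where $G$ is a cutoff whose derivative acts as a potential.

**Step 0: localization.** Let $M=H_0^1\times H_0^1$ in the free problem, and $M=\{z\in H_0^1\times H_0^1:|u^+|_2=|v^+|_2=1\}$ in the normalized problem. This is a complete $C^{1,1}$ manifold. Write $z^+=(u^+,v^+)$ and $|z|_r=|u|_r+|v|_r$.

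If $w_n\to w\in K$ in $L^r$ and $\limsup I(w_n)\le c$, then $\limsup\|w_n\|\le\|w\|$, so $w_n\to w$ in $H^1_0$. Hence, for all small $\rho>0$,
$$
w\in\Sigma,\quad\operatorname{dist}_{L^r}(w,K)\le3\rho,\quad I(w)\le c+\rho\quad\Longrightarrow\quad w\in U.\tag{15}
$$
Fix such a $\rho$, and let $\mathcal N=\{z\in M:\operatorname{dist}_{L^r}(z^+,\iota K)\le\rho\}$.

Put $\tau(s)=\sqrt{1+(s^+)^2}$. For $w\in K$, which is a bounded function, define
$$D_w(z)=|\tau(u)-\tau(w^+)|_r^r+|\tau(v)-\tau(w^-)|_r^r .$$
This functional is $C^1$ on $L^r\times L^r$, and $D_w(z_n)\to0$ if and only if $z_n^+\to\iota w$ in $L^r$. So we can cover $\iota K$ by finitely many sets $\{D_{w_i}<\delta_i\}$ with $M\cap\{D_{w_i}<2\delta_i\}\subset\mathcal N$.

Take a smooth nondecreasing $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and let $G=\prod_i\chi(D_{w_i}/\delta_i)$. Then $G=0$ near $\iota K$, and $G=1$ on $M\setminus\mathcal N$. Since $\tau'(s)=s^+/\tau(s)$,
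$$
G'(z)=(g_1u^+,g_2v^+),\qquad|g_1|\le C(1+u^+)^{r-2},\quad|g_2|\le C(1+v^+)^{r-2}.\tag{16}
$$

To treat all dimensions we truncate the coupling. Let $H(s)=\mathsf h((s^+)^2)$, where $\mathsf h$ is smooth, concave, nondecreasing and eventually constant, with $\mathsf h(t)=t$ for $t\le T^2$. Then $0\le sH'(s)\le2H(s)$. Put
$$\tilde J_\beta(z)=\int\tfrac12|\nabla z|^2-F(x,u^+)-F(x,-v^+)+\tfrac\beta2H(u)H(v).$$
Then $\tilde J_\beta\circ\iota=I$. On $\mathcal N\cap\{\tilde J_\beta\le c+1\}$, the quantity $\|z\|^2+\beta\int H(u)H(v)$ is bounded independently of $\beta$ and $T$.

Let $z$ in this set be critical for $(\tilde J_\beta+tG)|_M$, with $|t|\le1$. Testing with the negative parts gives $u,v\ge0$. Testing with $u$ and $v$ bounds the multipliers. By (16), $-\Delta u\le C(1+u)^{r-2}u$, and likewise for $v$. The subcritical bootstrap gives $u,v\le T_0$, with $T_0$ independent of $\beta$, $t$ and $T$. Fix $T=T_0$. The truncation is then inactive at all such critical points.

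**Step 1: a region without perturbed critical points.** *There is $\delta\in(0,1)$ such that, for large $\beta$ and $|t|\le\delta$, the functional $(\tilde J_\beta+tG)|_M$ has no critical point with $\frac14\le G\le\frac34$ and $|\tilde J_\beta-c|\le\delta$.*

Otherwise there are such points $z_n$ with $\beta_n\to\infty$, $t_n\to0$ and $\tilde J_{\beta_n}(z_n)\to c$. By Step 0 and (16), Proposition 5 applies. So along a subsequence $z_n\to\iota w$ in $H^1_0$, where $w\in\Sigma$ solves (2) and $I(w)=c$. By (15), $w\in U$, and hence $w\in K$. Then $G(z_n)\to0$, a contradiction.

Since $K$ is essential, there is a relative cycle $\alpha$ such that:

- its class in $H_*(U,U\cap\{I<c\})$ is nonzero;
- its support $S$ is a compact subset of $U\cap\{I\le c,\ G\circ\iota=0\}$;
- the support $S_0$ of $\partial\alpha$, possibly empty, lies in $\{I<c\}$.

Fix $0<\eta<\min(\delta/4,\rho)$ with $I\le c-\eta$ on $S_0$.

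**Step 2: a map back to $\Sigma$.** Let $P_m$ be the projection onto the first $m$ Dirichlet eigenfunctions. Let $\mathsf n$ be the identity in the free problem, and $\mathsf n(y)=y^+/|y^+|_2-y^-/|y^-|_2$ in the normalized problem.

The set $\mathcal S=\{w\in\Sigma:\iota w\in\mathcal N,\ I(w)\le c\}$ contains $S$ and is bounded in $H_0^1$. So $P_mw\to w$ in $L^r$ uniformly on $\mathcal S$. Also $\|w-t(w-P_mw)\|\le\|w\|$ for $t\in[0,1]$. We may therefore fix $m$ so large that $\Theta_t(w)=\mathsf n\big(w-t(w-P_mw)\big)$ is defined and satisfies
$$
|\Theta_t(w)-w|_r\le\rho,\qquad I(\Theta_t(w))\le I(w)+\eta/3\qquad(w\in\mathcal S,\ t\in[0,1]).\tag{17}
$$

For large $\beta$, the continuous map $\Pi z=\mathsf n(P_m(u^+-v^+))$ is defined on $\mathcal N\cap\{\tilde J_\beta\le c\}$, and there
$$
\operatorname{dist}_{L^r}(\Pi z,K)\le3\rho,\qquad I(\Pi z)\le\tilde J_\beta(z)+\eta/2.\tag{18}
$$
To see this, take any $z_n$ in these sets with $\beta_n\to\infty$. Along a subsequence $z_n^+\rightharpoonup\iota w$, with $w\in\mathcal S$ and $I(w)\le\liminf\tilde J_{\beta_n}(z_n)$. Since $P_m$ has finite rank, $\Pi z_n$ is eventually defined and converges strongly to $\Theta_1(w)$. So (18) follows from (17).

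**Step 3: a confined deformation.** Fix $\beta$ large enough for Steps 1 and 2. Suppose that $\tilde J_\beta|_M$ has no critical point in the closed bounded set
$$\mathcal D=\{z\in M:\ G(z)\le\tfrac34,\ \ c-\eta\le\tilde J_\beta(z)\le c\}.$$
Take a continuous $\omega:[0,1]\to[0,1]$ with $\omega=0$ on $[0,\frac14]$ and $\omega=1$ on $[\frac12,1]$. We claim that there is $\sigma>0$, possibly depending on $\beta$, such that each $z\in\mathcal D$ has a tangent vector $\xi$ with
$$
\tilde J_\beta'(z)\xi<-\sigma\|\xi\|-\delta\,\omega(G(z))\,|G'(z)\xi|.\tag{19}
$$

If no such $\xi$ exists at $z$, the Hahn–Banach theorem gives $t$ with $|t|\le\delta\omega(G(z))$ and $\|(\tilde J_\beta+tG)'(z)\|_{T_z^*M}\le\sigma$. Suppose this happens for a sequence $\sigma_j\to0$, at points $z_j$. The multipliers are bounded, and the gradient is the identity plus a compact map. So a subsequence of $(z_j,t_j)$ converges to some $(z,t)$, where $z\in\mathcal D$ is critical for $(\tilde J_\beta+tG)|_M$ and $|t|\le\delta\omega(G(z))$.

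If $G(z)\le\frac14$, then $t=0$, contrary to our assumption. If $G(z)>\frac14$, this contradicts Step 1. The claim follows.

Condition (19) is open in $(z,\xi)$, and for each $z$ it defines a convex cone. A partition of unity gives a locally Lipschitz unit tangent field satisfying (19) near $\mathcal D$.

Follow its flow from $\iota w$, where $w\in S$ and $I(w)>c-\eta$. Initially $G=0$. By (19), passing from $G=\frac12$ to $G=\frac34$ lowers $\tilde J_\beta$ by at least $\delta/4>\eta$. So the trajectory stays in $\mathcal D\cap\{G<\frac34\}$ until it reaches the level $c-\eta$. This happens within time $\eta/\sigma$. The crossing is transversal, so the hitting time is continuous.

Stop each trajectory at that time, and leave the other points fixed. We obtain a homotopy $h_t:S\to\mathcal N\cap\{\tilde J_\beta\le c\}$ with
$$h_0=\iota,\qquad h_t=\iota\ \text{ on }S_0,\qquad\tilde J_\beta\circ h_1\le c-\eta .$$

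Since $\Theta_1=\Pi\circ\iota$, we can concatenate the homotopies $\Theta_t$ and $\Pi\circ h_t$. By (15), (17) and (18), the result takes values in $U$. It starts at the inclusion of $S$, keeps $S_0$ in $\{I<c\}$, and ends with all of $S$ in $\{I<c\}$. Thus $\alpha$ is trivial in $H_*(U,U\cap\{I<c\})$, a contradiction.

**Step 4: conclusion.** For every small $\rho$ and all $\beta\ge\beta(\rho)$, we have found a nonnegative solution of the untruncated system with $J_\beta\le c$, at $L^r$-distance at most $\rho$ from $\iota K$. Let $\rho\to0$ slowly as $\beta\to\infty$, and call the solutions $z_\beta$.

If $z_{\beta_n}\to\iota w$ in $L^r$ with $w\in K$, then $J_{\beta_n}(z_{\beta_n})\le I(w)$ forces convergence in $H_0^1$ and $J_{\beta_n}(z_{\beta_n})\to c$. The $L^\infty$ bound of Step 0 with $t=0$ is independent of $\rho$, so (Q2) gives convergence in $C^{0,\alpha}$. Since $w^\pm\ne0$, both components are nontrivial for large $\beta$. They are positive by the strong maximum principle. ∎

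## 6. Essential solutions

Suppose $\partial_sf$ is continuous on each of $\overline\Omega\times[0,\infty)$ and $\overline\Omega\times(-\infty,0]$. A sign-changing solution $w$ of (2) is *nondegenerate* if the quadratic form
$$Q(\phi)=\int|\nabla\phi|^2-\big(\partial_sf(x,w)+\lambda\mathbf 1_{\{w>0\}}+\mu\mathbf 1_{\{w<0\}}\big)\phi^2$$
is nondegenerate on $T_w\Sigma$.

**Lemma 7.** *Let $w$ be a sign-changing critical point of $I|_\Sigma$ at level $c$. Then $\{w\}$ is essential if either*

1. *$w$ is isolated and some critical group $H_q(\{I\le c\},\{I\le c\}\setminus\{w\})$ is nonzero; or*
2. *$w$ is nondegenerate.*

*Proof.* (1) Take $U$ and $\pi$ from (Q4), with no other critical point in $U$. Let $U'\subset U$ be an open neighbourhood of $w$. By excision, a nonzero class of the critical group has a representative in $U'\cap\{I\le c\}$ whose boundary avoids $w$. Running the negative gradient flow for a short time moves that boundary into $\{I<c\}$.

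The map of pairs
$$\pi:(U,U\cap\{I<c\})\to(\{I\le c\},\{I\le c\}\setminus\{w\})$$
fixes this cycle. So its class in $H_q(U,U\cap\{I<c\})$ is nonzero.

(2) Since $|\Delta w|\le C|w|$, unique continuation shows that $\{w=0\}$ is a null set. By dominated convergence and subcritical growth, the gradient of the Lagrangian
$$y\mapsto I(y)-\tfrac\lambda2|y^+|_2^2-\tfrac\mu2|y^-|_2^2$$
is Fréchet differentiable at $w$. It vanishes there, and its derivative is given by $Q$.

Near $w$, write $\Sigma$ as a $C^1$ graph over $T_w\Sigma$. In this chart,
$$I=c+\tfrac12Q(\phi)+o(\|\phi\|^2),\qquad I'=Q(\phi,\cdot)+o(\|\phi\|).$$
The operator representing $Q$ is an injective compact perturbation of the identity. So $w$ is isolated, and the negative space $E^-$ of $Q$ has finite dimension $q$.

For small $U$, projection onto $E^-$ maps $(U,U\cap\{I<c\})$ to $(E^-,E^-\setminus\{0\})$. Every sufficiently small disc in $E^-$ centred at $0$ lies in $\{I\le c\}$, with boundary in $\{I<c\}$. It projects to a generator of $H_q(E^-,E^-\setminus\{0\})$, so its class in $H_q(U,U\cap\{I<c\})$ is nonzero. ∎

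*Proof of Corollary C.* Modify $f$ for $|s|>|w|_\infty+1$ so that it is $C^1$ and globally Lipschitz in $s$. Then $w$ is still nondegenerate, so Lemma 7 and Theorem B apply. By uniform convergence, the resulting solutions solve the original system for large $\beta$. ∎
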